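\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bz}{{\bf z}}
\newcommand{\vm}{{\bf 1}}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\ip}[2]{\langle #1 \mid #2 \rangle}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\wt}{wt}
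\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{{\Large \bf Noether currents and symmetric cones \\
for unitary vertex operator algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a simple, unitary, strongly finitely generated vertex operator
algebra. A continuous symmetry of $V$ need not be generated by a current in
$V$, as the vertex operator algebras with Jordan Griess algebras show.
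We prove that the current always exists in a logarithmic extension:
every derivation of $V$ is the zero mode of a vector of weight one in a
lower bounded generalized module containing $V$. It follows that the space
of outer derivations of $V$ is $\Ext^{2}(V,V)$. Neither rationality nor
$C_{2}$-cofiniteness is assumed. When $V_{1}=0$, we also show that the even
positive first order deformations of the vacuum form the closed symmetric cone of
a special Euclidean Jordan algebra.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

Let $V=\bigoplus_{n \ge 0}V_{n}$ be a vertex operator algebra (VOA) over $\BC$,
with vertex operators $Y(a,z)=\sum_{n}a_{n}z^{-n-1}$. For $v \in V_{1}$, the
operator $v_{0}$ is a derivation of $V$. Such a derivation is called inner, and
$v$ is its Noether current. If $V$ is finitely generated, then $\Aut V$ is an
algebraic group \cite{dg}, and one would like to describe its Lie algebra
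$\Der V$. For rational VOAs the expected answer is that all derivations are
inner; see \cite{han} for recent work.

Outside the rational case this answer is wrong, and the basic examples come from
Jordan algebras. Following Lam \cite{lam}, Ashihara and Miyamoto \cite{am}
constructed VOAs of central charge $dr$, $r \in \BC$, with $V_{1}=0$ and with
Griess algebra $V_{2} \cong \Sym_{d}(\BC)$. Niibori and Sagaki \cite{ns} showed
that these fail to be simple exactly for $r \in \BZ$, and proposed to study the
simple quotients. Zhao \cite{zhao} identified the quotients with free field
orbifolds. For a positive integer $r$ the quotient is unitary, and the group $O(d)$
acts on it although there is no current at all. Failures of Noether's theorem of
this kind are discussed in physics in \cite{ho}.

These examples raise two questions about a general unitary VOA. The first is what
takes the place of Noether's theorem. The second is suggested by the hope,
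expressed in \cite{am} and \cite{ns}, of relating VOAs to symmetric cones:
does a symmetric cone appear even when the Griess algebra is not a Jordan
algebra? Our main result answers the first question.

\begin{thm*}
Let $V$ be a simple, unitary, strongly finitely generated VOA. There is a lower
bounded generalized $V$-module $N \supset V$ such that every derivation of $V$ is
the zero mode of a vector of weight one in $N$. Moreover,
\[
\Der V/\Inn V \cong \Ext^{2}(V,V),
\]
where $\Ext$ is taken in the category of lower bounded generalized modules.
\end{thm*}

For the second question, we attach to every such $V$ with $V_{1}=0$ a cone
$C(V)$, which records the directions in which the vacuum can be deformed
unitarily to first order. We prove that it is the cone of squares of a special
Euclidean Jordan algebra (Theorem~\ref{thm:cone}). For the simple quotients above,
the Griess algebra is a factor of this Jordan algebra.

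Let us indicate the origin of the ideas. The approach to Noether's theorem through
the split property is due to Doplicher and to Buchholz, Doplicher and Longo
\cite{bdl86}. It implements a symmetry on an interval by a unitary operator, with a
transition region at each end. Carpi \cite{ca} recovered currents from such
operators by a scaling limit in some models. Zero mode derivations with values in a
module were studied by Huang and Qi \cite{hq}. That the self-extension algebra of the
vacuum should see outer symmetries is suggested by the work of Costello, Creutzig and
Gaiotto \cite{ccg} on three-dimensional gauge theories.

No limit of the implementing operators can produce a current in $V$ in general, and
we use them differently. We take transition regions of size $\delta$ and rotate
only by the angle $\delta^{3}$. A nuclearity estimate shows that the vacuum is then
almost fixed. On the other hand, the resulting correlation functions vanish
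up to $O(\delta^{4})$ on intermediate states of weight less than $-1$. Their terms of order $\delta^{3}$
therefore define a lower bounded module, and it contains the current.

The passage from $V$ to operator algebras uses the recent theorem of Wang and Yang
\cite{wy} that simple unitary VOAs are strongly local. Without that theorem, our proof
applies to the strongly local ones. We do not claim that $N$ is itself a VOA, and we
obtain nothing on the zeta functional equations mentioned in \cite{am}, \cite{ns}.

In \S\ref{sec:review} we fix notation and state the theorems precisely.
The analytic part of the proof occupies \S\ref{sec:step1} and \S\ref{sec:step2}, and
the algebraic part \S\ref{sec:step3} and \S\ref{sec:step4}. The cone $C(V)$ is
treated in \S\ref{sec:cone}.

\section{Unitary vertex operator algebras and their derivations.}
\label{sec:review}

\subsection{Unitary VOAs.}

Throughout, $V$ is a simple, unitary, strongly finitely generated VOA with vacuum
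$\vm$, conformal vector $\omega$ and PCT operator $\theta$; see \cite{ll} and
\cite[\S5]{cklw}. We write $T=L(-1)$, and for homogeneous $a$ we put
$a(n)=a_{n+\wt a-1}$ and $o(a)=a(0)$. Let $(\cdot\,,\cdot)$ be the invariant
bilinear form with $(\vm,\vm)=1$. The scalar product is $\ip{a}{b}=(\theta a,b)$,
and $\CH$ denotes the Hilbert completion of $V$.

We have $V_{0}=\BC\vm$ and $L(1)V_{1}=0$, and $V$ is spanned by the translates
$T^{k}a$ of the vectors in $Q_{h}:=V_{h} \cap \ker L(1)$, $h \ge 0$. For
$a \in Q_{h}$, the transpose of $a(n)$ is $(-1)^{h}a(-n)$, and
\begin{equation} \label{eq:qp}
[L(m),\,a(n)]=\bigl(m(h-1)-n\bigr)\,a(m+n) \qquad (m=0,\,\pm 1).
\end{equation}
Let $\Der V$ be the space of derivations of $V$ that preserve the grading, and let
$\Inn V=\{v_{0} \mid v \in V_{1}\}$.

\begin{lem} \label{lem:der}
Every $D \in \Der V$ kills $\omega$ and is skew for $(\cdot\,,\cdot)$.
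The space $\Der V$ is finite-dimensional and is spanned by self-adjoint derivations.
\end{lem}

\begin{proof}
Put $u=D\omega$. Then $u_{1}=[D,L(0)]=0$, so skew symmetry gives
$0=u_{1}\omega=2u-TL(1)u$. Thus $u=Tv$ with $v \in V_{1}$. For $b \in V_{1}$ we get
$0=D(L(1)b)=u_{2}b=-2v_{1}b$. Hence $(v,V_{1})=0$ and $u=0$. So $D$ commutes with
all $L(n)$. It is skew because $(a,b)\vm=(-1)^{h}a_{2h-1}b$ for $a,b \in Q_{h}$.
Its adjoint is therefore the derivation $-\theta D\theta$. Finally, $D$ is determined
by its values on a finite set of generators.
\end{proof}

\subsection{Generalized modules and zero modes.}

Let $\CC$ be the abelian category of weak $V$-modules $N=\bigoplus_{n \in \BZ}N_{n}$
such that $N_{n}$ is the generalized eigenspace of $L(0)$ for the eigenvalue $n$, and
$N_{n}=0$ for $n \ll 0$. The $N_{n}$ may be infinite-dimensional. (Weights outside $\BZ$
would only contribute direct summands.) All $\Ext$ groups are Yoneda groups in $\CC$.

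For a weak module $N$, the space $V \oplus N$ is a vertex algebra in which $N$ is an ideal
of square zero \cite[\S4.8]{ll}. In it, $w \in N$ acts on $a \in V$ by
$Y(w,z)a=e^{zT}Y(a,-z)w$. The zero mode of $w$ is the derivation $w_{0}:V \to N$,
\begin{equation} \label{eq:zero}
w_{0}a=-\Res_{z}e^{-zT}Y(a,z)w=\sum_{i \ge 0}\frac{(-1)^{i+1}}{i!}\,T^{i}a_{i}w.
\end{equation}
Note that $(Tw)_{0}=0$.

\begin{eg} \label{eg:am}
Let $r$ be a positive integer, let $d \ge 2$, and let $M(1)$ be the Heisenberg VOA with orthonormal
generators $v^{i\alpha}$, $1 \le i \le d$, $1 \le \alpha \le r$. By \cite{zhao}, the simple
quotient of the Ashihara--Miyamoto algebra is $V=M(1)^{O(r)}$. Let
$v^{i\alpha}(0)$ act on $M(1) \otimes \BC[x_{i\alpha}]$ by
$\partial/\partial x_{i\alpha}$. This module lies in $\CC$ and contains $V$. For
\[
j=\frac{1}{2}\sum_{\alpha}
\bigl(v^{2\alpha}(-1)x_{1\alpha}-v^{1\alpha}(-1)x_{2\alpha}\bigr),
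\]
formula \eqref{eq:zero} and $Tx_{i\alpha}=v^{i\alpha}$ give
$j_{0}v^{1\alpha}=-v^{2\alpha}$ and $j_{0}v^{2\alpha}=v^{1\alpha}$. So $j$ is a current
for an infinitesimal rotation in $O(d)$.
\end{eg}

\subsection{The conformal net of $V$.}
\label{subsec:net}

We identify $\BR \cup \{\infty\}$ with the unit circle by
$\kappa(z)=(z-\ii)/(z+\ii)$, where $\ii=\sqrt{-1}$. The following results will be used.

\smallskip\noindent
{\bf (N1)} (\cite[Theorem~1.1]{wy}, \cite[\S6]{cklw}.) For homogeneous $a \in V$ there are $C,k$
with $\|a(n)v\| \le C(1+|n|)^{k}\|(1+L(0))^{k}v\|$ for all $n$ and $v$. For a smooth function $f$ on the circle, let
$a(f)$ be the closure of $\sum_{n}\hat{f}_{n}a(n)$. The von Neumann algebras $\CA(I)$ generated
by the $a(f)$ with $f$ supported in the interval $I$ form a conformal net on $\CH$. In particular,
$\vm$ is cyclic for each $\CA(I)$.

\smallskip\noindent
{\bf (N2)} (Split property, \cite{mtw}.) If $I$ and $I'$ have disjoint closures, then
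$A \otimes B \mapsto AB$ extends to an isomorphism
$\CA(I) \,\bar{\otimes}\, \CA(I') \to \CA(I) \vee \CA(I')$ of von Neumann algebras.

\smallskip\noindent
{\bf (N3)} (\cite[\S3]{bdl07}.) Let $\Delta$ be the modular operator of $\CA((-1,1))$ with
respect to $\vm$, and let $\Lambda_{s}$ be the unitary operator of the dilation
$z \mapsto e^{-s}z$. Then
\[
\Delta^{1/4}\Lambda_{s}A\vm=e^{-sL(0)}\Delta^{1/4}A\vm
\qquad \text{for $A \in \CA((-1,1))$ and $s>0$.}
\]

\noindent
{\bf (N4)} (\cite{haa}.) Let $\CM$ be a von Neumann algebra with a cyclic and separating unit
vector $\Omega$, and let $\rho$ be the corresponding state. Every automorphism $\alpha$ of $\CM$
has the form $\alpha(X)=UXU^{*}$ for a unitary operator $U$ with
$\|U^{*}\Omega-\Omega\|^{2} \le \|\rho \circ \alpha-\rho\|$.

\subsection{Main theorems.}

\begin{thm} \label{thm:main}
{\rm (1)} There is a module $N \in \CC$ containing $V$ with the following property:
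for every $D \in \Der V$ there is $j \in N_{1}$ such that $j_{0}a=Da$ for all $a \in V$.
One can take $N_{n}=0$ for $n<-1$.

\noindent
{\rm (2)} There is a canonical isomorphism $\Ext^{2}(V,V) \cong \Der V/\Inn V$.
\end{thm}

\begin{rmk}
If $D$ is not inner, then $N$ cannot be unitary or completely reducible. Otherwise we could project $j$
to a current in $V$.
\end{rmk}

For the second theorem assume that $V_{1}=0$. Let $A(V)$ be Zhu's algebra \cite{zhu} and
$\chi:A(V) \to \BC$ its character on $V_{0}$. The form $(\cdot\,,\cdot)$ is positive definite
on the real form $V_{\BR}$ fixed by $\theta$. Let $\CU$ be the free associative $\BR$-algebra on
the symbols $a(n)$ of degree $-n$, where $a$ runs through bases of the spaces $Q_{h} \cap V_{\BR}$, $h \ge 2$.
It has the anti-involution $a(n)^{\dagger}=(-1)^{h}a(-n)$. An element $x \in \CU$ of degree zero
acts on the top levels of all admissible modules as a well-defined element $[x] \in A(V)$.

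\begin{dfn}
A {\it deformation of the vacuum} is a linear map $\varphi:A(V) \to \BC$ with
$\varphi(xy)=\varphi(x)\chi(y)+\chi(x)\varphi(y)$. It is {\it even} if it vanishes on $Q_{h}$ for odd $h$.
We denote by $C(V)$ the cone of even deformations that are real on $V_{\BR}$ and satisfy
$\varphi([x^{\dagger}x]) \ge 0$ for all homogeneous $x \in \CU$ with $x\vm=0$.
\end{dfn}

The last condition says that the null vectors of the vacuum acquire nonnegative norm, to first
order in $t$, when $\chi$ is replaced by $\chi+t\varphi$.

\begin{thm} \label{thm:cone}
Assume that $V_{1}=0$.

\noindent
{\rm (1)} The cone $C(V)$ is linearly isomorphic to the cone of positive semidefinite elements
of a Jordan algebra $\bigoplus_{i=1}^{p}\Herm_{d_{i}}(\BF_{i})$, where $p \ge 0$ and each $\BF_{i}$ is
$\BR$, $\BC$ or $\mathbb{H}$.

\noindent
{\rm (2)} Let $w_{k}$ be unit vectors in the top levels of irreducible unitary ordinary modules whose lowest
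weights $\eta_{k}>0$ tend to $0$. Then a subsequence of the functionals
$\eta_{k}^{-1}\bigl(\re\ip{w_{k}}{o(\cdot)w_{k}}-\chi\bigr)$ converges pointwise on $V_{\BR}$ to
an element $\varphi \in C(V)$ with $\varphi(\omega)=1$.
\end{thm}

The proof of Theorem~\ref{thm:main} has four steps. We implement a small rotation on an
interval (Proposition~\ref{prop:step1}). We insert the implementing operator into the
correlation functions and continue them to a long annulus (Proposition~\ref{prop:step2}).
From these functions we build the module and the current (Proposition~\ref{prop:step3}).
Part (2) then follows from a description of $\Ext^{1}(V,\cdot\,)$ (Proposition~\ref{prop:step4}).

\section{Local implementation of a derivation.}
\label{sec:step1}

In \S\ref{sec:step1}\,--\,\S\ref{sec:step3} we fix a self-adjoint $D \in \Der V$. We call a
vector bihomogeneous if it is an eigenvector of both $L(0)$ and $D$, and its $D$-eigenvalue is its
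charge. For small $\delta>0$ put
\[
\ep=\delta^{3}, \qquad g=e^{2\pi\ii\ep D}, \qquad
I_{-}=(-1/\delta,\,-\delta), \qquad I_{+}=(\delta,\,1/\delta).
\]
The letter $C$ denotes positive constants that do not depend on $\delta$. For real $\zeta$, the
operator $e^{2\pi\ii\zeta D}$ is a unitary automorphism of $V$. Hence it normalizes every $\CA(I)$,
and it commutes with $\Delta$ and with the M\"obius group.

\begin{prn} \label{prop:step1}
There is a unitary operator $U=U_{\delta}$ on $\CH$ such that $U$ commutes with $\CA(I_{+})$,
$g^{*}U$ commutes with $\CA(I_{-})$, and $\|U^{*}\vm-\vm\|^{2} \le C\delta$.
\end{prn}

\begin{proof}
The space $V$ is spanned by ordered monomials in the creation modes of finitely many bihomogeneous
vectors. So there are $C_{0},C_{1}>0$ such that
\begin{equation} \label{eq:growth}
\|D|_{V_{n}}\| \le C_{0}n, \qquad \tr_{V}e^{-sL(0)/2} \le e^{C_{1}/s} \quad (s>0).
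\end{equation}
Put $\CM=\CA(I_{-}) \vee \CA(I_{+})$. The vector $\vm$ is cyclic for $\CM$, and it is separating
because $\CM$ commutes with $\CA((-\delta,\delta))$. Let $\rho$ be its state. By (N2), for real
$\zeta$ there is an automorphism $\alpha_{\zeta}$ of $\CM$ that is conjugation by
$e^{2\pi\ii\zeta D}$ on $\CA(I_{-})$ and the identity on $\CA(I_{+})$. In view of (N4), it is enough to
show that $\|\rho \circ \alpha_{\ep}-\rho\| \le C\delta$.

Let $s=2\log\frac{1+\delta}{1-\delta} \ge 4\delta$. The M\"obius map
$z \mapsto e^{-s/2}(1+z)/(1-z)$ takes $I_{-}$ to $(-e^{-s},e^{-s})$ and $I_{+}$ to the complement
of $[-1,1]$. For the estimate we may work with these two intervals. Let
$A=\Lambda_{s}A_{0}\Lambda_{s}^{*}$ and $B$ belong to their respective algebras, so that
$A_{0} \in \CA((-1,1))$. By (N3),
\[
\rho(\alpha_{\zeta}(AB))
=\ip{\Delta^{-1/4}B^{*}\vm}{e^{2\pi\ii\zeta D-sL(0)}\Delta^{1/4}A_{0}\vm}.
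\]
Choose an orthonormal basis $v_{k}$ of $V$ with weights $n_{k}$ and charges $q_{k}$. Put
$\phi_{k}(A)=\ip{v_{k}}{\Delta^{1/4}A_{0}\vm}$ and $\psi_{k}(B)=\ip{\Delta^{-1/4}B^{*}\vm}{v_{k}}$.
We have $\|\Delta^{1/4}A_{0}\vm\|^{2} \le \|A_{0}\vm\|\,\|A_{0}^{*}\vm\| \le \|A\|^{2}$, and
similarly for $B$. So these functionals have norm at most $1$. They are normal, being norm
limits of vector functionals. Consider the series
\[
\rho_{\zeta}=\sum_{k}e^{2\pi\ii\zeta q_{k}-sn_{k}}\,\phi_{k} \otimes \psi_{k}
\]
in the predual of $\CM$. By \eqref{eq:growth}, it converges uniformly on the strip
$|\im\zeta| \le s/(4\pi C_{0})$, where its norm is at most $e^{C_{1}/s}$. For real $\zeta$ it equals
the state $\rho \circ \alpha_{\zeta}$, and so has norm $1$. The three lines theorem now gives
\[
\|\rho_{\zeta}\| \le \exp\bigl(4\pi C_{0}C_{1}|\im\zeta|/s^{2}\bigr)
\]
on the strip. Cauchy's estimate on circles of radius $s^{2}$ shows that
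$\|d\rho_{\zeta}/d\zeta\| \le C/s^{2}$ for real $\zeta$. Therefore
$\|\rho_{\ep}-\rho_{0}\| \le C\ep/s^{2} \le C\delta$.
\end{proof}

\section{Twisted correlation functions on an annulus.}
\label{sec:step2}

\subsection{Notation and proposition.}

Let $\ba=(a^{1},\dots,a^{p})$ be bihomogeneous vectors with weights $h_{i}$ and charges $q_{i}$.
Let $F(\ba;\bz)$ be the rational function with expansion
$(\vm,Y(a^{1},z_{1}) \cdots Y(a^{p},z_{p})\vm)$. We fix an order of locality $L$ valid for all pairs
taken from the $a^{i}$ and the $\theta a^{i}$, and put
\[
d(z,w)=\frac{|z-w|}{|z|+|w|}, \qquad
B_{\delta}=\{z \in \BC \mid 3\delta<|z|<1/(3\delta)\}.
\]

\begin{prn} \label{prop:step2}
There are functions $G_{\delta}(\ba;\bz)$, holomorphic for distinct
$z_{1},\dots,z_{p} \in B_{\delta}$, multilinear in $\ba$, and symmetric in the pairs
$(a^{i},z_{i})$, with the following properties.

\noindent
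{\rm (1)} A pair $(\vm,z)$ may be omitted. If $a$ has charge $q$ and $z$ is near $w$, then
\[
G_{\delta}(a,b,\dots;z,w,\dots)
=\Bigl(1+\frac{z-w}{w}\Bigr)^{-\ep q}\sum_{n \in \BZ}(z-w)^{-n-1}G_{\delta}(a_{n}b,\dots;w,\dots).
\]

\noindent
{\rm (2)} With $C$ depending on $\ba$ but not on $\delta$, we have
\[
|G_{\delta}(\ba;\bz)| \le C\prod_{i}|z_{i}|^{-h_{i}}\prod_{i<j}d(z_{i},z_{j})^{-L}.
\]

\noindent
{\rm (3)} As $\delta \to 0$, $G_{\delta}(\ba;\bz)$ tends to $F(\ba;\bz)$, locally uniformly for
distinct $z_{i} \in \BC^{\times}$.
\end{prn}

We first note that $F$ itself satisfies the bound in (2). By symmetry we may assume that
$|z_{1}| \ge \cdots \ge |z_{p}|$. The function
$F\prod_{i}z_{i}^{h_{i}}\prod_{i<j}(1-z_{j}/z_{i})^{L}$ is a Laurent polynomial. Since $V$ has no
negative weights, it is also a power series in the ratios $z_{i+1}/z_{i}$. So it is a polynomial in
these ratios, and hence bounded.

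Next we transport the fields to the upper half-plane. For $a \in Q_{h}$ put
$\hat{a}(z)=\kappa'(z)^{h}Y(a,\kappa(z))$, and extend this linearly by
$\widehat{Ta}=\partial_{z}\hat{a}$. By M\"obius covariance, the fields $\hat{a}(z)$ have the same
operator product expansions and vacuum correlation functions as the $Y(a,z)$. Invariance of
the scalar product says that the formal adjoint of $\hat{a}(z)$ is $\widehat{\theta a}(\bar{z})$.
For distinct points of the upper half-plane let
\[
\Psi(\ba;\bz)=\widehat{a^{1}}(z_{1}) \cdots \widehat{a^{p}}(z_{p})\vm,
\]
each homogeneous component $\Psi_{n}$ being continued as a rational function. The series
$\sum_{n}t^{n}\|\Psi_{n}\|^{2}$ is a rational function of $t$ with poles only at the points
$1/(\kappa(z_{i})\overline{\kappa(z_{j})})$, which lie outside the closed unit disc. So $\|\Psi_{n}\|$
decays exponentially, and $\Psi$ is a holomorphic $\CH$-valued function with
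\begin{equation} \label{eq:norm}
\|\Psi(\ba;\bz)\|^{2}=F(\theta\ba,\ba;\bar{\bz},\bz);
\end{equation}
see \cite[Lemma~2.8]{wy} for details.

\subsection{Proof of Proposition~\ref{prop:step2}.}

Let $z_{1},\dots,z_{p}$ be distinct and not real. Divide the pairs $(a^{i},z_{i})$ into
$(\ba^{+},\bz^{+})$ and $(\ba^{-},\bz^{-})$ according to the sign of $\im z_{i}$. With $U$ as in
Proposition~\ref{prop:step1}, define
\[
W(\ba;\bz)=\ip{\Psi(\theta\ba^{-};\overline{\bz^{-}})}{U\Psi(\ba^{+};\bz^{+})}, \qquad
G_{\delta}(\ba;\bz)=W(\ba;\bz)\prod_{i}z_{i}^{-\ep q_{i}},
\]
using principal branches. These functions are holomorphic and symmetric. Property (1) holds when
$z$ and $w$ are in the upper half-plane, because $\Psi$ satisfies the operator product expansion.

\begin{claim} \label{c:one}
Fix all variables but one at distinct nonreal values. Then $G_{\delta}$ continues holomorphically
across $I_{+}$ and $I_{-}$ in the remaining variable.
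\end{claim}

\noindent
{\it Proof of Claim~\ref{c:one}.}
Let $(a,z)$ be the remaining pair and $q$ the charge of $a$. We must show that the germ of $W$ from
above continues to the germ from below across $I_{+}$, and to $e^{2\pi\ii\ep q}$ times that germ
across $I_{-}$. This assertion is preserved by $\partial_{z}$, so we may take $a \in Q_{h}$. Let
$\Psi^{\pm}$ be the two vectors formed from the other pairs. For $|\kappa(z)|$ close to $1$, the
function $(\kappa(z)/\kappa'(z))^{h}W$ equals
\[
\sum_{n}\ip{\Psi^{-}}{Ua(n)\Psi^{+}}\kappa(z)^{-n} \quad \text{or} \quad
\sum_{n}\ip{a(n)^{*}\Psi^{-}}{U\Psi^{+}}\kappa(z)^{-n},
\]
according as $\im z>0$ or $\im z<0$. By (N1) the coefficients grow at most polynomially. So the two
functions have boundary values on the circle as distributions, namely
\[
f \mapsto \ip{\Psi^{-}}{Ua(f)\Psi^{+}} \quad \text{and} \quad
f \mapsto \ip{a(f)^{*}\Psi^{-}}{U\Psi^{+}}.
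\]
If $f$ is supported in $I_{+}$, then $a(f)$ is affiliated with $\CA(I_{+})$. It thus commutes with
$U$, and the two values agree. If $f$ is supported in $I_{-}$, then $a(f)$ commutes with $g^{*}U$.
As $ga(f)g^{*}=e^{2\pi\ii\ep q}a(f)$, the first value is then $e^{2\pi\ii\ep q}$ times the second. The
claim follows from the edge-of-the-wedge theorem in one variable.

\begin{claim} \label{c:all}
The function $R=G_{\delta}\prod_{i}z_{i}^{h_{i}}\prod_{i<j}(z_{i}-z_{j})^{L}$ extends
holomorphically to $B_{\delta}^{\,p}$, and there $|R| \le C\prod_{i<j}(|z_{i}|+|z_{j}|)^{L}$.
\end{claim}

\noindent
{\it Proof of Claim~\ref{c:all}.}
Put $\sigma_{i}=|\im z_{i}|/|z_{i}|$. For points in the same half-plane we have
$d(z_{i},\bar{z}_{j}) \ge \sigma_{i}\sigma_{j}$. Also, $|z|^{-\ep q_{i}}$ is bounded for
$\delta<|z|<1/\delta$, uniformly in $\delta$. So \eqref{eq:norm}, the bound for $F$, and $\|U\|=1$ give
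\begin{equation} \label{eq:R}
|R| \le C\prod_{i<j}(|z_{i}|+|z_{j}|)^{L}\prod_{i}\sigma_{i}^{-k}
\qquad (\delta<|z_{i}|<1/\delta)
\end{equation}
for some integer $k$ depending only on $\ba$. In particular, $R$ is holomorphic where nonreal points
collide.

We remove the factors $\sigma_{i}^{-k}$ one at a time. Suppose that $R$ has been extended to
$z_{1},\dots,z_{i-1} \in B_{\delta}$, and that \eqref{eq:R} holds without the corresponding
factors. Let $x$ be real with $2\delta \le |x| \le 1/(2\delta)$, and write $z_{i}=x+|x|u/4$. On
the circle $|u|=1$ we have $|1-u^{2}|=2|\im u|$. Hence $(1-u^{2})^{k}R$ satisfies the bound without
$\sigma_{i}^{-k}$ on this circle. Its Cauchy integral over the circle is jointly holomorphic in $u$
and the other variables, and satisfies the same bound for $|u| \le 1/2$, with a larger $C$. By
Claim~\ref{c:one}, the integral equals $(1-u^{2})^{k}R$ when the other variables are distinct and
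nonreal. By continuity it does so wherever $R$ is already defined. The discs $|u|<1/2$ cover the
part of $B_{\delta}$ where $\sigma_{i} \le 1/10$, and elsewhere $\sigma_{i}^{-k} \le 10^{k}$. This
completes the induction and proves the claim.

\medskip

Claim~\ref{c:all} gives (2), and (1) follows everywhere by analytic continuation. If all the points
are in the upper half-plane, then $W=\ip{U^{*}\vm}{\Psi(\ba;\bz)}$ tends to $F(\ba;\bz)$ by
Proposition~\ref{prop:step1}. Since the functions $R$ are locally bounded uniformly in $\delta$,
Vitali's theorem gives (3). \qed

\section{Construction of the current.}
\label{sec:step3}

The aim of this section is the following proposition.

\begin{prn} \label{prop:step3}
There are a module $N \in \CC$ containing $V$, with $N_{n}=0$ for $n<-1$, and a vector
$j \in N_{1}$ such that $j_{0}=D$.
\end{prn}

\subsection{A functional on words in the modes.}

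Let $\CT$ be the tensor algebra of $V \otimes \BC[t,t^{-1}]$. We write $a[n]$ for
$a \otimes t^{n}$ and give it the degree $\wt a-n-1$. The algebra $\CT$ acts on $V$ by
$a[n] \mapsto a_{n}$. Define a linear functional on $\CT$ by
\[
\mu_{\delta}(a^{1}[n_{1}] \cdots a^{p}[n_{p}])
=\oint \cdots \oint G_{\delta}(\ba;\bz)\prod_{i}z_{i}^{n_{i}}\frac{dz_{i}}{2\pi\ii},
\]
where the integrals are over circles $|z_{1}|>\cdots>|z_{p}|$ in $B_{\delta}$.

\begin{lem} \label{lem:mu}
Let $x,y \in \CT$ be words, and let $a,b$ be bihomogeneous with $a$ of charge $q$.

\noindent
{\rm (1)} We have $\lim_{\delta \to 0}\mu_{\delta}(x)=(\vm,x\vm)$.

\noindent
{\rm (2)} If $\deg xy=0$, then $\mu_{\delta}(xy)=O(\delta^{-2\deg y})$.

\noindent
{\rm (3)} For $m,n \in \BZ$,
\begin{align*}
& \sum_{i \ge 0}(-1)^{i}\binom{n}{i}
\Bigl\{\mu_{\delta}(x\,a[n-i]\,b[m+i]\,y)-(-1)^{n}\mu_{\delta}(x\,b[m+n-i]\,a[i]\,y)\Bigr\} \\
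& \hspace*{40mm} =\sum_{k \ge 0}\binom{-\ep q}{k}\mu_{\delta}(x\,(a_{n+k}b)[m-k]\,y).
\end{align*}
If these words have degree zero, then for all sufficiently large $i_{0}$ the terms with $i \ge i_{0}$
have sum $O(\delta^{4})$.
\end{lem}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:step2}\,(3). For (2), give the circles of $x$ the radii
$1/(4\delta),\,1/(8\delta),\dots$ from the left, and those of $y$ the radii
$4\delta,\,8\delta,\dots$ from the right. By Proposition~\ref{prop:step2}\,(2), the integral is at
most $C\prod_{i}|z_{i}|^{-\deg a^{i}[n_{i}]}$, where $C$ does not depend on the $n_{i}$. This is
$O(\delta^{\deg x-\deg y})$.

For (3), let $z$ and $w$ be the variables of $a$ and $b$. Integrate against $(z-w)^{n}w^{m}$, once
with $|z|>|w|$ and once with $|z|<|w|$. The difference is the left-hand side. It is also the
contribution of the residue at $z=w$, which is the right-hand side by
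Proposition~\ref{prop:step2}\,(1). Finally, apply the estimate in the proof of (2), cutting each word
between its two middle letters. The $i$-th term is at most
$C\,\bigl|\binom{n}{i}\bigr|\,(C\delta^{2})^{i-i_{1}}$, with $C$ and $i_{1}$ independent of $i$. This gives
the last assertion.
\end{proof}

On the vector space of all complex functions of small $\delta>0$, choose a linear functional
$\lambda$ that vanishes on the functions of order $o(\delta^{3})$ and satisfies
$\lambda(\delta^{3})=1$. Define $\ell \in \CT^{*}$ by
\[
\ell(x)=\lambda(\delta \mapsto \mu_{\delta}(x)) \quad \text{if $\deg x=0$},
\]
and by $\ell(x)=0$ for homogeneous $x$ of nonzero degree.

\subsection{Proof of Proposition~\ref{prop:step3}.}

Let $\CT$ act on $\CT^{*}$ by $(yf)(x)=f(xy)$. We say that $f$ has degree $n$ if it vanishes
outside the degree $-n$. The map $\iota:V \to \CT^{*}$, $\iota(v)(x)=(\vm,xv)$, is a graded
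$\CT$-homomorphism. It is injective because $V$ is simple. In $\CT^{*} \oplus V$, put
\[
\sigma=(\ell,\vm), \qquad \Sigma=\CT\sigma+\iota(V).
\]
Let $\pi:\Sigma \to V$ be the second projection, and let $\nu=\iota\pi \in \End\Sigma$. By
Lemma~\ref{lem:mu}\,(2), we have $y\sigma=0$ when $\deg y \le -2$. So the degrees in $\Sigma$ are at
least $-1$, and each $Y_{\Sigma}(a,z)=\sum_{n}a[n]z^{-n-1}$ is a field on $\Sigma$.

\begin{lem} \label{lem:prod}
The fields $Y_{\Sigma}(a,z)$ are mutually local, and $Y_{\Sigma}(\vm,z)=\Id$. Their $n$-th products are
\begin{equation} \label{eq:prod}
Y_{\Sigma}(a,z)_{n}Y_{\Sigma}(b,z)
=Y_{\Sigma}(a_{n}b,z)+\sum_{k \ge 1}\frac{(-1)^{k}}{k}z^{-k}\,Y_{\Sigma}((Da)_{n+k}b,z)\,\nu.
\end{equation}
\end{lem}

\begin{proof}
Since $\nu\iota=0$ and $\pi\nu=0$, all the assertions hold on $\iota(V)$ and after applying $\pi$.
It remains to apply them to $y\sigma$ and to evaluate the first component at a word $x$. We may assume that the total
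degree is zero. Locality holds already for $\mu_{\delta}$: after multiplication by $(z-w)^{L}$ there
is no pole at $z=w$, and the two circles may be interchanged. The vacuum property also holds
for $\mu_{\delta}$.

For \eqref{eq:prod}, apply $\lambda$ to Lemma~\ref{lem:mu}\,(3). It kills the tail of the left-hand
side, and the remaining finite sum is the $m$-th mode of the $n$-th product. The right-hand side is a
finite sum, and for $k \ge 1$ we have $\binom{-\ep q}{k}=(-1)^{k}\ep q/k+O(\ep^{2})$. By
Lemma~\ref{lem:mu}\,(1), $\lambda$ takes its $k$-th term to
$\frac{(-1)^{k}}{k}\,q\,(\vm,\,x\,(a_{n+k}b)[m-k]\,y\vm)$, as required.
\end{proof}

Put $N=\ker\pi$. On $N$ the last sum in \eqref{eq:prod} vanishes. So $N$ is a weak $V$-module
(see \cite[Chapters~4 and 5]{ll}), and it contains $\iota(V) \cong V$. Write $T$ also for the operator
$\omega[0]$ on $\Sigma$, and put
\[
j=T\sigma.
\]
This vector has degree one, and it lies in $N$ because $T\vm=0$. Use \eqref{eq:prod} for the triples
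$(\omega,a,0)$ and $(a,\vm,-2)$ in place of $(a,b,n)$. Since $D\omega=0$, we obtain
\[
[T,\,Y_{\Sigma}(a,z)]=Y_{\Sigma}(Ta,z)=\partial_{z}Y_{\Sigma}(a,z)+z^{-1}Y_{\Sigma}(Da,z)\,\nu.
\]
Apply this to $\sigma$. As $Y_{\Sigma}(Da,z)\nu\sigma=e^{zT}\iota(Da)$, the result can be written
\[
e^{-zT}Y_{\Sigma}(a,z)j=-\partial_{z}\bigl(e^{-zT}Y_{\Sigma}(a,z)\sigma\bigr)-z^{-1}\iota(Da).
\]
Taking residues and using \eqref{eq:zero}, we get $j_{0}a=\iota(Da)$.

It remains to make the grading agree with the generalized $L(0)$-grading. Replace $N$ by the submodule
generated by $j$ and $\vm$. The operator $Z=L(0)-\deg$ is a module endomorphism that kills $V$. Let
$a^{1},\dots,a^{m}$ be homogeneous strong generators of $V$. Filter $N$ by letting its $p$-th term be
spanned by the vectors $a^{i_{1}}(n_{1}) \cdots a^{i_{k}}(n_{k})w$ with $w \in \{j,\vm\}$ and
$\sum_{l}\wt a^{i_{l}} \le p$. A commutator $[a^{i}(n),a^{i'}(n')]$ is a sum of modes of vectors of weight
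less than $\wt a^{i}+\wt a^{i'}$. So the modes of the generators commute on $\gr N$.

Move the modes with $n>0$ to the right. Since the degrees in $N$ are bounded below, we see that $\gr N_{0}$ is a
finitely generated module over the polynomial ring in the $a^{i}(0)$. Hence the chain of subspaces
$\ker(Z^{k}|_{N_{0}})$ stabilizes, say at $k$. Then $\vm \notin Z^{k}N_{0}$, because $\vm=Z^{k}w$ would
give $Z^{k+1}w=0$ and so $Z^{k}w=0$. As $V$ is simple, $V \cap Z^{k}N=0$. The module $N/Z^{k}N$ and the
image of $j$ have the required properties. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
By Lemma~\ref{lem:der}, $\Der V$ has a finite basis of self-adjoint derivations. Take the direct sum of the
modules given by Proposition~\ref{prop:step3}, and identify their copies of $V$.
\end{proof}

\section{Outer derivations and extensions of $V$.}
\label{sec:step4}

For $N \in \CC$, let $S(N)=\{w \in N_{1} \mid w_{0}=0\}$ be the space of screening vectors. Consider an
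exact sequence $0 \to N \to P \to V \to 0$ in $\CC$, and a lift $e \in P_{0}$ of $\vm$. Then
$Te \in S(N)$, and its class modulo $TN_{0}$ does not depend on the lift.

\begin{prn} \label{prop:step4}
This construction is an isomorphism $\Ext^{1}(V,N) \cong S(N)/TN_{0}$, natural in $N$.
\end{prn}

\begin{proof}
The map is clearly linear and natural. If $Te=0$ for some lift, then $a \mapsto a_{-1}e$ splits the
sequence \cite[\S4.7]{ll}. So the map is injective.

For surjectivity we use Li's $\Delta$-operator method. Given $w \in S(N)$, consider the operator
\[
\Gamma(z)=1+\Res_{y}\log(1+y/z)\,Y(w,y)=1+\sum_{n \ge 1}\frac{(-1)^{n-1}}{n}\,w_{n}z^{-n}
\]
on the vertex algebra $V \oplus N$. We have $\Gamma(z)\vm=\vm$, and $w_{0}=0$ gives
$[T,\Gamma(z)]=-\partial_{z}\Gamma(z)$. The commutator formula, together with $w_{0}=0$ and the identity
\[
\log\bigl(1+(x+y)/z\bigr)=\log(1+x/z)+\log\bigl(1+y/(z+x)\bigr),
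\]
gives $\Gamma(z)Y(a,x)=Y(\Gamma(z+x)a,x)\Gamma(z)$. By \cite[Proposition~2.1]{li}, these three
properties imply that $Y(\Gamma(z)\,\cdot\,,z)$ is a new weak module structure on $V \oplus N$. Call this
$V$-module $P$. It is an extension of $V$ by $N$, and it belongs to $\CC$. The action of $L(-1)$ in $P$ takes
$e=\vm$ to
\[
w'=\sum_{n \ge 1}\frac{(-1)^{n-1}}{n!}\,T^{n-1}w_{n}\omega \in N_{1}.
\]
Skew symmetry and $w_{0}\omega=0$ show that $Tw'=\omega_{0}w=Tw$. A vector killed by $T$ is killed by
$L(0)$ \cite[\S4.7]{ll}, while $w'-w$ has weight one. Hence $w'=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
Let $0 \to V \to N \to P \to V \to 0$ be exact in $\CC$, and put $K=N/V \subset P$. Choose a lift
$e \in P_{0}$ of $\vm$ and a lift $j \in N_{1}$ of $Te \in K$. Since $(Te)_{0}=0$, the map $j_{0}$ takes values in
$V$, so $j_{0} \in \Der V$. Other choices change $j$ by an element of $TN_{0}+V_{1}$, and hence change
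$j_{0}$ by an inner derivation. The construction is compatible with morphisms of extensions and with Baer
sums. Thus it defines a linear map
\[
\Ext^{2}(V,V) \to \Der V/\Inn V.
\]

Let $D=j_{0}$ be as in part (1). The image of $j$ lies in $S(N/V)$, so Proposition~\ref{prop:step4} provides an
extension $P$ of $V$ by $N/V$ in which this image equals $Te$. Hence the map is surjective.

Suppose that $j_{0}=v_{0}$ with $v \in V_{1}$. Then $j-v \in S(N)$. By Proposition~\ref{prop:step4}, the class
of $P$ in $\Ext^{1}(V,K)$ comes from $\Ext^{1}(V,N)$. Its image under the connecting map to $\Ext^{2}(V,V)$ is
therefore zero. This image is the class of the given sequence, so the map is injective.
\end{proof}

Since $\Aut V$ is an algebraic group with Lie algebra $\Der V$, we obtain the following.

\begin{cor}
If $V_{1}=0$, then $\dim\Aut V=\dim\Ext^{2}(V,V)$. In particular, $\Aut V$ is finite if and only if
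$\Ext^{2}(V,V)=0$.
\end{cor}

\section{The symmetric cone of $V$.}
\label{sec:cone}

In this section we assume that $V_{1}=0$.

\subsection{Deformations of the vacuum and invariant forms.}

Let $E$ be the generalized Verma module induced from $\chi$ \cite[\S6]{dlm98}, with top level
$E_{0}=\BC e$. Its weight spaces are finite-dimensional, by strong finite generation. Let $K$ be the kernel
of $E \to V$, and put $u=Te$. Modulo the submodule generated by $u$, the vector $e$ is killed by $T$ and so
generates a copy of $V$. Therefore $K$ is generated by $u$, and $K_{1}=E_{1}=\{o(a)u \mid a \in V\}$. By
\eqref{eq:qp},
\begin{equation} \label{eq:u}
o(a)u=(h-1)\,a(-1)e \qquad (a \in Q_{h},\ h \ge 2).
\end{equation}
A bilinear form $\beta$ on $K$ is invariant if $\beta(xk,k')=\beta(k,x^{\dagger}k')$ for all $x \in \CU$.
Such a form is determined by $\beta(u,\cdot\,)$ on $K_{1}$. Since $u=o(\omega)u$, it is determined by the
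numbers $\beta(u,o(a)u)$ with $a \in Q_{h}$, $h \ge 2$.

Let $\varphi$ be an even deformation of the vacuum. For $x,y \in \CU$ of the same degree with
$x\vm=y\vm=0$, we put
\[
\beta_{\varphi}(xe,ye)=\varphi([x^{\dagger}y]).
\]
The right-hand side is symmetric in $x$ and $y$, because $\dagger$ induces Zhu's anti-involution of $A(V)$, which is
$(-1)^{h}$ on $Q_{h}$. To see that it is well defined, induce the character $\chi+t\varphi$ over
$\BC[t]/(t^{2})$ to a module $\tilde{E}$ with generator $\tilde{e}$. If $ye=0$, then
$y\tilde{e} \in t\tilde{E}$. Also $x^{\dagger}$ kills the weight space of $E$ that it maps to $E_{0}$, since
$x\vm=0$. So $x^{\dagger}y\tilde{e}=0$. Thus $\beta_{\varphi}$ extends to a symmetric invariant form on
$K$. By \eqref{eq:qp} and \eqref{eq:u},
\begin{equation} \label{eq:beta}
\beta_{\varphi}(u,o(a)u)=h(h-1)\,\varphi(a) \qquad (a \in Q_{h},\ h \ge 2).
\end{equation}

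\begin{prn} \label{prop:forms}
The map $\varphi \mapsto \beta_{\varphi}$ is a bijection from the even deformations of the vacuum onto the
symmetric invariant bilinear forms on $K$.
\end{prn}

\begin{proof}
The map is injective by \eqref{eq:beta}. Let $\beta$ be a symmetric invariant form, and let $E'$ be the
contragredient of $E$. The module
\[
N=\{(f,k) \in E' \oplus K \mid f|_{K}=\beta(\cdot\,,k)\}
\]
contains $(E/K)' \cong V$. It also contains $j=(f_{0},u)$, where $f_{0}=\beta(\cdot\,,u) \in E_{1}^{*}$.
Since $u_{0}=0$, we obtain a derivation $D=j_{0} \in \Der V$.

\begin{claim} \label{c:D}
We have $D=0$.
\end{claim}

\noindent
{\it Proof of Claim~\ref{c:D}.}
Let $a,b \in Q_{h}$, $h \ge 2$. We pair \eqref{eq:zero} with the lift $b(-h)e$ of $b$. By \eqref{eq:qp},
$L(1)^{i}b(-h)e=i!\binom{2h-1}{i}b(i-h)e$, and therefore
\[
(Da,b)=\sum_{i=0}^{h-1}(-1)^{i+1+h}\binom{2h-1}{i}\,
\beta\bigl([a(h-1-i),\,b(i-h)]e,\ u\bigr).
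\]
Let $\{a,b\}_{k}$ be the component of $a_{2h-1-k}b$ in $Q_{k}$. By $\mathfrak{sl}_{2}$-covariance, each
commutator above is a linear combination of the modes $\{a,b\}_{k}(-1)$, $2 \le k \le 2h-1$, with
coefficients that do not depend on $a$ and $b$. Using \eqref{eq:u}, we get
\[
(Da,b)=\sum_{k}\gamma_{h,k}\,\beta\bigl(u,\,o(\{a,b\}_{k})u\bigr)
\]
with universal constants $\gamma_{h,k}$. The terms with odd $k$ vanish, because $\beta$ is symmetric and
invariant. Skew symmetry gives $\{b,a\}_{k}=(-1)^{k}\{a,b\}_{k}$. Hence $(Da,b)$ is symmetric in $a$ and $b$.
It is also skew, and $DQ_{h} \subset Q_{h}$, by Lemma~\ref{lem:der}. This proves the claim.

\medskip

By Proposition~\ref{prop:step4}, there is an extension $P$ of $V$ by $N$ with a lift $e' \in P_{0}$ of $\vm$ such
that $Te'=j$. The top level of $P$ is $\BC e' \oplus N_{0}$, where $N_{0}=\BC\vm$. So
$o(a)e'=\chi(a)e'+\varphi(a)\vm$ for some deformation $\varphi$. For $a \in Q_{h}$, $h \ge 2$, we compute $a(1)j$
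in two ways:
\[
h\,\varphi(a)\vm=a(1)Te'=a(1)j=(-1)^{h}\beta(a(-1)e,u)\vm=\frac{\beta(u,o(a)u)}{h-1}\,\vm.
\]
Thus $\varphi$ is even, and $\beta=\beta_{\varphi}$ by \eqref{eq:beta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cone}.}

(1) Put $K_{\BR}=K \cap \CU e$, which is a real form of $K$. By Proposition~\ref{prop:forms} and
\eqref{eq:beta}, $C(V)$ is isomorphic to the cone of positive semidefinite symmetric invariant real forms on
$K_{\BR}$. This cone is finite-dimensional. Choose $\beta_{0}$ in its relative interior, so that every form in
the cone is bounded by a multiple of $\beta_{0}$. Let $\bar{K}$ be the quotient of $K_{\BR}$ by the radical of
$\beta_{0}$. The forms in the cone are then exactly the forms $\beta_{0}(\cdot\,,X\,\cdot\,)$, where $X$ is a
positive semidefinite self-adjoint module endomorphism of $\bar{K}$.

The module $\bar{K}$ has a positive definite invariant form and is generated by its finite-dimensional top
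level. So it is a finite orthogonal sum $\bigoplus_{i}M_{i}^{\oplus d_{i}}$, where the $M_{i}$ are inequivalent
irreducible real modules. Each $\BF_{i}=\End M_{i}$ is a finite-dimensional real division algebra. Hence the
self-adjoint endomorphisms of $\bar{K}$ form the Jordan algebra $\bigoplus_{i}\Herm_{d_{i}}(\BF_{i})$. Its
positive semidefinite elements form a closed symmetric cone \cite{fk}.

\smallskip

(2) The argument is modeled on the construction of cocycles from almost invariant vectors in group theory
\cite{sh}. Consider one of the modules, with lowest weight $\eta$, and take all operator norms on its top level.
Let $a \in Q_{h} \cap V_{\BR}$, $h \ge 2$. For top level vectors $w,w'$ we have
$h\ip{w}{o(a)w'}=\ip{Tw}{a(-1)w'}$ and $\|Tw\|^{2}=2\eta\|w\|^{2}$. On the top level we also have
$a(-1)^{*}a(-1)=(-1)^{h}[a(1),a(-1)]=o(b)$, where $b$ is a fixed vector with components of weight at most $2h-1$ and
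$\chi(b)=0$. Therefore
\begin{equation} \label{eq:cs}
\|o(a)\|^{2} \le \eta\,\|o(b)\|.
\end{equation}

Choose strong generators $a^{i} \in Q_{h_{i}} \cap V_{\BR}$. In $A(V)$, a vector of weight $n>0$ is a noncommutative
polynomial in the $a^{i}$ of weighted degree at most $n$, without constant term. Put
$\tau=\max_{i}\|o(a^{i})\|^{1/h_{i}}$. If $\tau \ge 1$, then \eqref{eq:cs} gives
$\tau^{2h_{i}} \le C\eta\tau^{2h_{i}-1}$ for some $i$, which is impossible for small $\eta$. So $\tau<1$. Then
\eqref{eq:cs} gives $m^{2} \le C\eta m$ for $m=\max_{i}\|o(a^{i})\|$. Consequently
$\|o(a)-\chi(a)\|=O(\eta)$ for every $a \in V$.

It follows that the functionals in the statement are pointwise bounded, so a subsequence has a limit $\varphi$. They
vanish at $\vm$ and are $O(\eta_{k})$ on $(\ker\chi)^{2}$, so $\varphi$ extends to a deformation of the vacuum. It is
even, since $o(a)$ is skew-adjoint for real $a \in Q_{h}$ with $h$ odd. If $x\vm=0$, then $\varphi([x^{\dagger}x])$ is a
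limit of the numbers $\|xw_{k}\|^{2}/\eta_{k} \ge 0$. Finally, $\varphi(\omega)=1$. \qed

\begin{eg}
Let $V=M(1)^{O(r)}$ be as in Example~\ref{eg:am}. The unitary module $M=\Hom_{O(r)}(\BC^{r},M(1))$ is irreducible
\cite{dlm96} and is defined over $\BR$. Its top level is $M_{1}=\BC^{d}$, and $S(M)=M_{1}$ because the
$v^{i\alpha}(0)$ vanish on $M(1)$. By Proposition~\ref{prop:step4} and the universal property of $E$, each
$w \in M_{1}$ is the image of $u$ under a unique homomorphism $K \to M$. So $M$ contributes the factor
$\Sym_{d}(\BR)$ in Theorem~\ref{thm:cone}. By \eqref{eq:beta}, the deformation belonging to a real $w$ is
$a \mapsto \frac{1}{2}(w,o(a)w)$ on $V_{2}$. Here $a \mapsto o(a)|_{M_{1}}$ identifies $V_{2}$ with the symmetric
matrices. Hence restriction to $V_{2}$, followed by the identification $V_{2}^{*} \cong V_{2}$, maps this factor
of $C(V)$ isomorphically onto the cone of squares of the real Griess algebra.
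\end{eg}

\end{document}
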